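\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\title{\bf Digital $(t,s)$-sequences beyond the linear programming bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}\vspace{4mm}\\
\begin{minipage}{12cm}
The quality parameter of a digital $(t,s)$-sequence over $\FF_q$, $q\leq 8$, is shown to satisfy $t\geq (c_q+\delta_q)s$ for large $s$, where $c_q=2\sum_{k\geq1}(q^k+1)^{-1}$ and $\delta_q>0$. The constant $c_q$ is the exact asymptotic limit of Delsarte's linear program for nets, which is therefore not sharp over these fields. In base $2$, the published lower bound on $t/s$ is raised from $1$ to more than $1.528$.
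\end{minipage}
\end{center}

\section{Introduction}

How small can the quality parameter of a $(t,s)$-sequence be when the dimension $s$ is large? It is proven here that, for digital sequences over the fields with at most eight elements, the answer exceeds everything that linear programming can certify by a positive multiple of $s$.

We begin with the definitions \cite{Nie,DP}. Fix a base $b\geq2$. An elementary interval of shape $a\in\NN^s$ is a box $\prod_i[u_ib^{-a_i},(u_i+1)b^{-a_i})\subset[0,1)^s$ with integers $u_i$. We write $|a|=a_1+\dots+a_s$.
\begin{itemize}
\item[(i)] A family of $b^m$ points is a $(t,m,s)$-net if each elementary interval with $|a|=m-t$ contains exactly $b^t$ of them.
\item[(ii)] A sequence is a $(t,s)$-sequence if, for all $m>t$ and $k\geq0$, the points with indices in $[kb^m,(k+1)b^m)$, truncated to $m$ digits, form a $(t,m,s)$-net.
\item[(iii)] If $b=q$ is a prime power, a net or a sequence is digital over $\FF_q$ when the digits of its points are $\FF_q$-linear functions of the digits of the index.
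\end{itemize}
These objects are basic in quasi-Monte Carlo integration, where the standard error bounds are proportional to $b^t$. Let $t_b(s)$ be the least $t$ for which a $(t,s)$-sequence in base $b$ exists, and $d_q(s)\geq t_q(s)$ the least $t$ for which a digital one exists.

Using algebraic curves, Niederreiter and Xing proved that both functions grow linearly in $s$; see \cite{NX}. For square $q$ their construction gives $\liminf d_q(s)/s\leq 1/(\sqrt q-1)$. The true rate of growth is not known in any base. The lower bound $t_b(s)\geq s/b-O(\log s)$ of \cite{NX} was improved by Sch\"urer \cite{Sch} to
\begin{equation}\label{eq:schurer}
t_b(s)\geq \frac{s}{b-1}-O(\log s),
\end{equation}
which is, to our knowledge, the best published result. It rests on the dual Plotkin bound \cite{MV}, a consequence of Delsarte's linear program in the ordered Hamming scheme \cite{MS}. Other consequences of this program are found in \cite{BP}. This raises the question whether the full program gives the right rate of growth.

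We answer this question in the negative for digital sequences over small fields. Put
\begin{equation}
c_b=2\sum_{k\geq1}\frac1{b^k+1}.
\end{equation}
In every base, the best bound on $t$ that the program can give is $(c_b+o(1))s$ (Theorem \ref{th:lp}). Our main result (Theorem \ref{th:main}) is that
\begin{equation}\label{eq:main}
\liminf_{s\to\infty}\frac{d_q(s)}{s}>c_q\qquad\text{for } q=2,3,4,5,7,8 .
\end{equation}
The constants compare with those of \eqref{eq:schurer} as follows (decimals are truncated):
\begin{center}
\begin{tabular}{c|cccccc}
$q$&2&3&4&5&7&8\\ \hline
$1/(q-1)$&1&0.5&0.333&0.25&0.166&0.142\\
$c_q$&1.528&0.808&0.558&0.430&0.296&0.257
\end{tabular}
\end{center}
The gap that we obtain in \eqref{eq:main} is very small, and we have not computed it. We do not determine the rate of growth of $d_q(s)$, and we prove no strict inequality for $q\geq9$ or for sequences that are not digital.

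Several ideas come from other settings. The sum $c_b$ appears in the unconditional basic inequality of Tsfasman and Vl\u{a}du\c{t} for number fields \cite{TV}, and Zimmert \cite{Zim} obtained bounds of that kind without an Euler product. Starting from an ideal test function and repairing it with a remote term follows the determination of the Cohn--Elkies exponent in \cite{OAI}; the exponents of the binary and spherical programs are found in \cite{Sal}. Zubrilina \cite{Zub} went beyond the Cohn--Elkies bound by showing that cancellation in a theta series near one frequency allows the test function to be deformed there, and we use the same strategy. Her proof of cancellation depends on the Euclidean inner product. Ours is by repeated differencing, in the manner of Graham and Ringrose \cite{GR}, and ends with the estimate of a Gowers norm \cite{Gow}. None of these results is needed in the proofs.

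Section \ref{sec:prof} recalls the linear program, reduces it to one variable and derives a contour inequality. The test functions are built in Section \ref{sec:test}. Section \ref{sec:lp} determines the limit of the program. Section \ref{sec:dig} establishes the cancellation for digital nets and proves \eqref{eq:main}. Some remaining questions are collected in Section \ref{sec:out}.

\section{The linear program and its profile}\label{sec:prof}

\subsection{Definition of the program}

Throughout, $s\geq2$. We keep the first $m$ digits of each coordinate of a $(t,m,s)$-net, so that shapes belong to $\{0,\dots,m\}^s$. Shapes are ordered componentwise. Let $b^mD_e$ be the number of ordered pairs of points whose $i$th coordinates have exactly $e_i$ initial digits in common, for all $i$. Define $N$, $X$ and $D^\star$ by
\begin{equation}\label{eq:NX}
N(a)=\sum_{e\geq a}D_e,\qquad X(a)=b^{|a|-m}N(a)=\sum_{e\leq a}D^\star_e .
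\end{equation}
Identify the digits with $\ZZ/b\ZZ$. By orthogonality, $D^\star_e$ is the sum of $|b^{-m}\sum_x\xi(x)|^2$ over the characters $\xi$ whose last non-trivial position in the $i$th coordinate is $e_i$, for all $i$. Here $x$ runs over the net. Hence
\begin{equation}\label{eq:LP}
D_e\geq0,\qquad D^\star_e\geq0,\qquad D_{(m,\dots,m)}\geq1,\qquad X(a)=1\ \text{ for } |a|\leq m-t .
\end{equation}
After averaging over the permutations of the coordinates, these are Delsarte's conditions in the ordered Hamming scheme \cite{MS}. (Keeping $m-t$ digits in place of $m$ would change nothing below.)

\begin{defi}
The program is feasible for $(t,m,s)$ if there are real numbers $D_e$ satisfying \eqref{eq:NX} and \eqref{eq:LP}. We denote by $\ell_b(s)$ the least $t$ for which it is feasible for infinitely many $m$.
\end{defi}
A $(t,s)$-sequence provides nets for all $m>t$, so that $\ell_b(s)\leq t_b(s)$.

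\subsection{Averaging over the shapes}

A Laurent series in $z$ acts by convolution on sequences indexed by $\ZZ$, with $(zy)_j=y_{j-1}$.

\begin{lem}\label{lem:prof}
Fix $t,s$ and a solution of \eqref{eq:LP} for each of infinitely many $m$. There are a subsequence of these $m$ and numbers $(y_j)_{j\in\ZZ}$ such that, for all $j\in\ZZ$ and $u\in\ZZ^s$, the average of $N(a+u)$ over the shapes $a$ with $|a|=m+j$ for which $a+u$ is a shape tends to $y_{j+\sum_i u_i}$. Moreover:
\begin{itemize}
\item[(i)] $y_j=b^{-j}$ for $j\leq-t$, and $y_j\geq\max(1,b^{-j})$ for all $j$;
\item[(ii)] the sequences $(1-1/z)^iy$ and $(1-z/b)^iy$ are non-negative for $0\leq i\leq s$.
\end{itemize}
\end{lem}
\begin{proof}
The function $N$ is non-increasing and $X$ is non-decreasing, and both are at least $1$. We have $N(a)=b^{m-|a|}$ for $|a|\leq m-t$, hence $N(a)\leq b^t$ for $|a|\geq m-t$. A diagonal argument gives the limits $y_j$ for $u=0$, and they satisfy (i).

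The number of shapes with $|a|=m+j$ has order $m^{s-1}$. Up to $O(m^{s-2})$ exceptions, translation by $u$ maps them onto the shapes of size $m+j+\sum_iu_i$. This gives the limits for all $u$.

Finally, a mixed difference of $N$ in $i$ distinct coordinates is a sum of numbers $D_e$, and a mixed difference of $X$ is a sum of numbers $D^\star_e$. Averaging these differences gives (ii).
\end{proof}

We call $y$ a \textit{profile} with parameters $(t,s)$. Put
\begin{equation}\label{eq:YB}
Y(z)=\sum_{j>-t}(y_j-b^{-j})z^j,\qquad B(z)=\Big(\frac{1-z/b}{1-1/b}\Big)^sY(z),\qquad r=e^{-1/s},\qquad M=B(r).
\end{equation}
Both series converge for $0<|z|<1$. Their coefficients are non-negative, because $1-z/b$ annihilates the sequence $(b^{-j})$. Therefore
\begin{equation}\label{eq:triv}
|B(z)|\leq M\,(r/|z|)^t\qquad\text{for } 0<|z|\leq r .
\end{equation}
We also have $Y(r)\geq(1-1/b)r\geq1/4$ and $y_0\leq1+Y(r)$. It follows that
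\begin{equation}\label{eq:M}
M/e\leq Y(r)\leq M,\qquad y_0\leq 5M .
\end{equation}

\subsection{A contour inequality}

\begin{prop}\label{pr:contour}
Let $\Phi$ be holomorphic on $\CC\setminus\{0\}$, with $0<\Phi(b)\leq\Phi(1)=1$. Suppose that the Laurent expansion of $\Phi(z)(1-1/z)^{1-s}$ in $|z|>1$ has non-negative coefficients. Let $\Gamma$ be a positively oriented simple contour around $0$, contained in $|z|\leq r$ and avoiding $r$. Then, for every profile,
\begin{equation}\label{eq:contour}
\Phi(r)Y(r)\leq\frac1{2\pi i}\oint_\Gamma\Phi(z)Y(z)\cK(z)\,dz,\qquad \cK(z)=\frac1{z(1-z/r)}+\frac2{(1-r)z^2}.
\end{equation}
\end{prop}
\begin{proof}
Let $w=\Phi y$. This convolution converges absolutely, since $y_j\leq\max(b^t,b^{-j})$. The sequence $y$ is non-increasing and has a limit $y_\infty\geq1$ at $+\infty$. For $1\leq i<s$, the sequence $(1-1/z)^iy$ thus tends to $0$, and it is recovered from the non-negative sequence $(1-1/z)^{i+1}y$ by summing tails. By Fubini's theorem,
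\begin{equation}
(1-1/z)\,w=\big(\Phi(z)(1-1/z)^{1-s}\big)\big((1-1/z)^sy\big)\geq0 .
\end{equation}
So $w$ is non-increasing. Its limit is $\Phi(1)y_\infty$, and hence $w_n\geq1$ for all $n$.

The coefficient of $z^n$ in $\Phi(z)Y(z)$ is $v_n=w_n-\Phi(b)b^{-n}$. In particular $v_1\geq1/2$, and $v_n\leq w_1\leq v_1+1/b\leq2v_1$ for $n\geq1$. Consequently
\begin{equation}
\Phi(r)Y(r)\leq\sum_{n\leq0}v_nr^n+\frac{2v_1}{1-r},
\end{equation}
and the right-hand side is the integral in \eqref{eq:contour}.
\end{proof}

\section{Test functions}\label{sec:test}

The test functions will be chosen so that $\Phi(z)(1-z/b)^{-s}$ behaves like $e^{sh(z)}$, with $h$ close to
\begin{equation}
h_0(z)=\sum_{k\geq1}\frac{z^k-z^{-k}}{k(b^k+1)}\qquad(1/b<|z|<b).
\end{equation}
This function is purely imaginary on the unit circle. The value of $zh_0'(z)$ is $c_b$ at $z=1$ and $-\gamma_b$ at $z=-1$, where
\begin{equation}\label{eq:gamma}
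\gamma_b=2\sum_{k\geq1}\frac{(-1)^{k-1}}{b^k+1}>\frac2{b+1}-\frac2{b^2+1}.
\end{equation}

\subsection{Positivity of coefficients}

The first lemma is a saddle point estimate of a familiar kind; compare \cite{DeA}.

\begin{lem}\label{lem:pos}
Let $\Lambda(\zeta)=\sum_{|k|\leq d}l_k\zeta^k$ have real coefficients, with $d\geq1$ and $l_{\pm d}>0$. Suppose that, for some $c>0$ and all $R>0$ and $\theta$,
\begin{equation}\label{eq:damp}
\Lambda(R)-\re\Lambda(Re^{i\theta})\geq c\,(R+1/R)(1-\cos\theta).
\end{equation}
Then all Laurent coefficients of $e^{n\Lambda}$ are positive for large $n$.
\end{lem}
\begin{proof}
Let $V(R)=\sum_kk^2l_kR^k$. Letting $\theta\to0$ in \eqref{eq:damp} shows that $V(R)>0$. Since $l_{\pm d}>0$, the ratio $V(R)/(R^d+R^{-d})$ is then bounded above and below by positive constants. Hence, uniformly in $R$,
\begin{equation}
f(\theta):=\Lambda(Re^{i\theta})-\Lambda(R)-i\theta R\Lambda'(R)=-V\theta^2/2+O(V|\theta|^3),
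\end{equation}
and there is $\theta_0>0$, independent of $R$, such that $\re f(\theta)\leq-V\theta^2/4$ for $|\theta|\leq\theta_0$.

Given $j\in\ZZ$, choose $R$ with $nR\Lambda'(R)=j$. The coefficient of $\zeta^j$ is a positive multiple of $\int_{-\pi}^\pi e^{nf(\theta)}d\theta$. The range $|\theta|\leq\theta_0$ contributes $(1+o(1))\sqrt{2\pi/(nV)}$, uniformly in $R$ as $n\to\infty$. By \eqref{eq:damp}, the rest is $O(e^{-c'n(R+1/R)})$ with $c'>0$, which is uniformly $o((nV)^{-1/2})$.
\end{proof}

\subsection{A deformation}

The next lemma says that one can increase $h'(1)$ by allowing $\re h$ to be large on a short arc around $-1$. Angles are taken modulo $2\pi$.

\begin{lem}\label{lem:def}
Let $I=\{|\theta-\pi|<\rho\}$ with $0<\rho<1$, and let $\lambda=\log b$. There are real numbers $\alpha_1,\dots,\alpha_d$ such that
\begin{equation}\label{eq:chi}
\chi(z)=\sum_{k=1}^d\alpha_k\Big(\frac{z^{-k}-b^{-2k}z^k}{1-b^{-2k}}+\frac{\log z}{\lambda}\Big)
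\end{equation}
satisfies $\chi(b)=\chi(1)$, $\chi'(1)>0$, and $\re\chi(e^{i\theta})\leq\chi(1)$ for $\theta\notin I$.
\end{lem}
\begin{proof}
For any $\alpha_k$ we have $\chi(b)=\chi(1)=\sum_k\alpha_k$, and
\begin{equation}
\Delta(\theta):=\chi(1)-\re\chi(e^{i\theta})=\sum_k\alpha_k(1-\cos k\theta).
\end{equation}
With $p_n=\pi n/\lambda$, the partial fraction expansion of $\coth$ gives
\begin{equation}
k\coth k\lambda-\frac1\lambda=\frac2\lambda\sum_{n\geq1}\frac{k^2}{k^2+p_n^2}
=\frac2\lambda\sum_{n\geq1}p_n\int_0^\infty(1-\cos k\theta)e^{-p_n\theta}d\theta .
\end{equation}
Summing over $n$ under the integral, we obtain
\begin{equation}\label{eq:chiprime}
\chi'(1)=-\sum_k\alpha_k\Big(k\coth k\lambda-\frac1\lambda\Big)=-\frac{\pi}{2\lambda^2}\int_0^\infty\frac{\Delta(\theta)\,d\theta}{\sinh^2(\pi\theta/2\lambda)} .
\end{equation}
Let $\beta\geq0$ be a non-zero, even, continuous, periodic function supported in $I$. Let $Q$ be an even trigonometric polynomial uniformly within $\eta$ of $\eta-\beta$, and define the $\alpha_k$ by $\Delta=(1-\cos\theta)Q$. Then $\Delta\geq0$ outside $I$, and \eqref{eq:chiprime} is positive for small $\eta>0$.
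\end{proof}

\subsection{Construction of the test functions}

In this subsection, either $I$ and $\chi$ are as in Lemma \ref{lem:def}, or $I=\emptyset$ and $\chi=0$. Let $\cA$ be the annulus $3/4\leq|z|\leq4/3$.

\begin{prop}\label{pr:test}
For every sufficiently small $\tau>0$ and every $\eta>0$, there is a function $\psi(z)=\psi_0(z)+p\log z$, with $p$ real and $\psi_0$ a real Laurent polynomial, which has the following properties. Write $h(z)=\psi(z)-\log(1-z/b)$ and $H(z)=\re h(z)-h(1)$.
\begin{itemize}
\item[(i)] $\psi(b)=\psi(1)$.
\item[(ii)] $H(e^{i\theta})<\tau\big(\re\chi(e^{i\theta})-\chi(1)\big)$ for $\theta\neq0$.
\item[(iii)] $|zh'(z)-zh_0'(z)-\tau z\chi'(z)|\leq\eta$ on $\cA$.
\item[(iv)] For large $n$, the expansion of $e^{n\psi_0(z)}(1-1/z)^{-n}$ in $|z|>1$ has non-negative coefficients.
\end{itemize}
\end{prop}
\begin{proof}
Put $\alpha_k=0$ for $k>d$. We take $\tau$ so small that all the numbers
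\begin{equation}
\beta_k=\frac1{k(b^k+1)}+\frac{\tau\alpha_k}{b^k-b^{-k}}
\end{equation}
are positive. For $\varepsilon>0$ and integers $k_0\geq d$ and $k_1\geq k_0+2$, let
\begin{equation}
\psi(z)=-\sum_{k\leq k_0}\frac{(z/b)^k+z^{-k}}{k(b^k+1)}+\tau\chi(z)+\varepsilon\Big(\frac zb+\frac1z\Big)+\varepsilon\Big(\Big(\frac zb\Big)^{k_1-1}+\Big(\frac zb\Big)^{k_1}\Big)-p'\log z ,
\end{equation}
where $p'=\varepsilon(2-b^{1-k_1}-b^{-k_1})/\log b$. The first and third terms are invariant under $z\mapsto b/z$, and (i) follows from the choice of $p'$.

Adding $-\log(1-z/b)$ to the first term gives the $k_0$th partial sum of $h_0$ plus $\sum_{k>k_0}(z/b)^k/k$. This partial sum and $\log z$ are purely imaginary on the unit circle. Apart from $\tau\chi$, the other terms of $h$ have positive coefficients, and one of them is a multiple of $z$. This proves (ii). It also shows that (iii) holds once $\varepsilon$ is small and $k_0$ is large, uniformly in $k_1$. We fix such $\varepsilon$ and $k_0$.

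For (iv), put $\zeta=b/z$ and $\Lambda(\zeta)=\psi_0(z)+\sum_{k\leq k_1}z^{-k}/k$. Since $\exp(n\sum_{k>k_1}z^{-k}/k)$ has non-negative coefficients, it suffices to apply Lemma \ref{lem:pos} to
\begin{equation}
\Lambda(\zeta)=\sum_{k\leq k_0}\beta_k(\zeta^k-\zeta^{-k})+\varepsilon\Big(\frac1\zeta+\frac\zeta b\Big)+\sum_{k_0<k\leq k_1}\frac{\zeta^k}{kb^k}+\varepsilon\big(\zeta^{1-k_1}+\zeta^{-k_1}\big).
\end{equation}
The extreme coefficients are positive. For $R\geq1$, every term contributes non-negatively to the left-hand side of \eqref{eq:damp}, and the second term is enough. For $R\leq1$ we use
\begin{equation}
1-\cos k\theta\leq k^2(1-\cos\theta),\qquad (1-\cos(k_1-1)\theta)+(1-\cos k_1\theta)\geq\tfrac12(1-\cos\theta).
\end{equation}
With $C_0=\sum_{k\leq k_0}k^2\beta_k$, the left-hand side of \eqref{eq:damp} is at least $1-\cos\theta$ times
\begin{equation}\label{eq:three}
\frac\varepsilon R-C_0(R^{-k_0}-R^{k_0})+\frac\varepsilon2R^{1-k_1}.
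\end{equation}
Choose $R_0<1$ such that $C_0(R^{-k_0}-R^{k_0})\leq\varepsilon/2$ on $[R_0,1]$. Then choose $k_1$ such that $\varepsilon R_0^{k_0+1-k_1}\geq2C_0$. The expression \eqref{eq:three} is now at least $\varepsilon/(2R)$ on the whole of $(0,1]$, and \eqref{eq:damp} holds.
\end{proof}

Given $\psi$, we define
\begin{equation}
\Phi(z)=z^{\lfloor(s-1)p\rfloor}\exp\big((s-1)(\psi_0(z)-\psi_0(1))\big).
\end{equation}
By (i) and (iv), Proposition \ref{pr:contour} applies to $\Phi$ for large $s$. From here on, constants may depend on $b$, $I$ and $\psi$, but not on $s$, $t$ or the profile. Put
\begin{equation}
F(z)=\Phi(z)\Big(\frac{1-1/b}{1-z/b}\Big)^s\cK(z),
\end{equation}
so that the integrand in \eqref{eq:contour} is $FB$. On any fixed compact subset of the interior of $\cA$ that avoids $1$, we have
\begin{equation}\label{eq:Fbound}
|F(r\zeta)|=O\big(s\,e^{sH(\zeta)}\big).
\end{equation}

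\begin{prop}\label{pr:arc}
Let $0<c<h'(1)$. For large $s$, every profile with $t\leq cs$ satisfies
\begin{equation}\label{eq:arc}
M=O\Big(\Big|\int_{\{re^{i\theta}:\ \theta\in I\}}F(z)B(z)\,dz\Big|\Big).
\end{equation}
\end{prop}
\begin{proof}
Let $g(\sigma,\theta)=H(e^{-\sigma+i\theta})+c\sigma$. For $\theta\notin I$, Proposition \ref{pr:test}(ii) gives $g(0,\theta)\leq0$, with equality only at $\theta=0$. At that point $\partial_\sigma g=c-h'(1)<0$. Hence there is a small $\sigma_0>0$ such that $g(\sigma_0,\theta)<0$ for all $\theta\notin I$, and $g(\sigma,\theta)<0$ for $0\leq\sigma\leq\sigma_0$ at the endpoints of $I$.

Let $\Gamma$ have radius $re^{-\sigma_0}$ outside $I$ and radius $r$ over $I$, the two arcs being joined by radial segments. By \eqref{eq:triv} and \eqref{eq:Fbound}, the inner arc and the segments contribute $o(M)$ to \eqref{eq:contour}. Since $\log\Phi(r)=O(1)$, the left-hand side of \eqref{eq:contour} is at least a constant multiple of $M$, by \eqref{eq:M}.
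\end{proof}

\section{The limit of the linear program}\label{sec:lp}

\begin{thm}\label{th:lp}
For every $b\geq2$, one has $\ell_b(s)=(c_b+o(1))s$. In particular $\liminf t_b(s)/s\geq c_b$.
\end{thm}
\begin{proof}
\textit{Lower bound.} Let $0<c<c_b$. Take $I=\emptyset$, $\chi=0$ and $\eta<c_b-c$ in Proposition \ref{pr:test}, so that $h'(1)>c$. The right-hand side of \eqref{eq:arc} is zero, whereas $M>0$. So there is no profile with $t\leq cs$ when $s$ is large.

\textit{Upper bound.} We imitate the zeta function of a curve of genus $g$, with zeros placed near the edges of the critical strip. Let $c>c_b$. Choose $\mu\in(b^{-1/2},1)$ so close to $1$ that $2\sum_k\omega_k<c$, where $\omega_k=1/((b\mu)^k+\mu^{-k})$. Let $g$ be the least even integer with $g\geq cs$. The function
\begin{equation}
W(\theta)=\theta-\frac{2s}g\sum_{k\geq1}\omega_k\frac{\sin k\theta}k
\end{equation}
has derivative bounded below by a positive constant, and bounded second derivative, uniformly in $s$. Define $\theta_\nu$ by $W(\theta_\nu)=2\pi(\nu-\frac12)/g$ for $1\leq\nu\leq g$. Then $\theta_{g+1-\nu}=2\pi-\theta_\nu$, and the midpoint rule in the variable $W$ gives
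\begin{equation}\label{eq:mid}
\sum_\nu\cos k\theta_\nu=-s\,\omega_k+O(k^2/g).
\end{equation}
Put
\begin{equation}
P(T)=\prod_{\nu=1}^g(1-b\mu e^{i\theta_\nu}T)(1-\mu^{-1}e^{-i\theta_\nu}T),\qquad
Z(T)=\frac{b-1}{P(1)}\,\frac{T^{1-g}P(T)}{(1-T)(1-bT)} .
\end{equation}
The polynomial $P$ is real and $P(1)>0$. Write the expansion of $Z$ at $0$ as $\sum_j(u_j-1)T^j$, so that $u_j=1$ for $j\leq-g$. We have $Z(1/(bT))=Z(T)$, and the polar parts of $Z$ at $1$ and $1/b$ are $-1/(1-T)$ and $1/(1-bT)$. Comparing the expansions at $0$ and at $\infty$ therefore gives
\begin{equation}\label{eq:RR}
u_j=b^ju_{-j}.
\end{equation}
Next, $Z(T)$ is a positive multiple of $T^{1-g}\exp(\sum_kN_kT^k/k)$, where
\begin{equation}
N_k=b^k+1-\omega_k^{-1}\sum_\nu\cos k\theta_\nu .
\end{equation}
For large $s$, we have $N_k\geq s$ for all $k$. Indeed $N_k=b^k+1+s+O(b^kk^2/g)$ by \eqref{eq:mid}, which settles the range $k\leq g^{1/3}$. For larger $k$ we have $N_k\geq b^k(1-2g\mu^k)\geq s$. Hence $(1-T)^iZ(T)$ has non-negative coefficients for $0\leq i\leq s$. Thus $u_j\geq1$, and the backward differences of $u$ of orders up to $s$ are non-negative.

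For any $m\geq g$, set $X(a)=u_{|a|-m}$. By \eqref{eq:RR}, this corresponds to $N(a)=u_{m-|a|}$. Inverting \eqref{eq:NX}, each $D_e$ and each $D^\star_e$ is a backward difference of $u$ of order at most $s$, and $D_{(m,\dots,m)}$ is a value of $u$. So \eqref{eq:LP} holds with $t=g$, and $\ell_b(s)\leq cs+2$.
\end{proof}

\section{Digital nets}\label{sec:dig}

From now on $b=q$ is a prime power, and the profile comes from digital nets. It remains to show that the integral in \eqref{eq:arc} is small for a suitable arc $I$.

\subsection{Alternating sums over the dual space}

A digital net consists of the points with digit vectors $(C_1n,\dots,C_sn)$, $n\in\FF_q^m$, where the $C_i$ are $m\times m$ matrices. For a shape $a$, consider the following subspace of the dual space:
\begin{equation}
V_a=\Big\{\xi\in(\FF_q^m)^s\ :\ \sum_iC_i^{\mathsf T}\xi_i=0,\quad \xi_{i,k}=0\ \text{for } k>a_i\Big\}.
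\end{equation}
If the first $a_i$ rows of the matrices $C_i$ together have rank $R$, then $N(a)=q^{m-R}$ and $|V_a|=q^{|a|-R}$. Hence $X(a)=|V_a|$.

Let $K\geq1$ and $G=\FF_q^K$. For $g\in G$, let $v(g)\in\{0,\dots,K\}$ be the number of trailing zeros of $g$, and put $\varphi(g)=(-1)^{v(g)}$. In the next lemma and below, $\EE$ denotes a uniform average and $\omega\cdot g=\omega_1g_1+\dots+\omega_Lg_L$.

\begin{lem}\label{lem:gowers}
If $2^{L+1}\leq q^{K-1}$, then
\begin{equation}
\Big|\,\EE_{g_0,\dots,g_L\in G}\prod_{\omega\in\{0,1\}^L}\varphi(g_0+\omega\cdot g)\Big|\leq1-\frac1{4q^2}.
\end{equation}
\end{lem}
\begin{proof}
Let $k\leq K-1$ be least with $q^k\geq2^{L+1}$, and let $G_k$ be the subgroup $\{v\geq k\}$. Let $n$ be the number of $\omega$ with $g_0+\omega\cdot g\in G_k$. Its mean $\mu=2^Lq^{-k}$ lies in $(\frac1{2q},\frac12]$. The $2^L$ points are uniform and pairwise independent, so
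\begin{equation}
\Pr(n=1)\geq\EE\,n(2-n)\geq\mu-\mu^2\geq\frac1{4q}.
\end{equation}
Add a uniform element of $G_k$ to $g_0$. This changes neither $n$ nor the value of $v$ at the points outside $G_k$. When $n=1$, the remaining point becomes uniform in $G_k$. There, each of the values $k$ and $k+1$ of $v$ has probability at least $1/(2q)$, so the mean of $\varphi$ has modulus at most $1-1/q$. The bound follows.
\end{proof}

For a shape with all $a_i\geq K$, let $\pi_i(\xi)=(\xi_{i,a_i-K+1},\dots,\xi_{i,a_i})\in G$, and define
\begin{equation}
S(a)=\sum_{\xi\in V_a}\prod_{i=1}^s\varphi(\pi_i\xi).
\end{equation}
The identity $\varphi=1+2\sum_{k=1}^K(-1)^k\one_{v\geq k}$ expresses $S(a)$ as a fixed linear combination of the numbers $X(a-u)$, $u\in\{0,\dots,K\}^s$. Put
\begin{equation}\label{eq:Yhat}
f_K(T)=1+2\sum_{k=1}^K(-T)^k,\qquad f_K(z/q)^s\,Y(z)=\sum_{j>-t}\widehat y_jz^j .
\end{equation}
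By Lemma \ref{lem:prof}, the average of $q^{-j}S(a)$ over $|a|=m+j$ tends to $\widehat y_j+(-1)^{Ks}q^{-j}$. The last term is the contribution of $\xi=0$. Bounding the other terms of $S(a)$ trivially gives
\begin{equation}\label{eq:yhat-triv}
|\widehat y_j|\leq y_j-q^{-j}.
\end{equation}
The next proposition is the only place where the linearity of the net is used to gain something.

\begin{prop}\label{pr:cancel}
Let $x>1/\log_2q$. There are numbers $\kappa_K>0$, with $\kappa_Kq^K\to\infty$, such that for $K$ large and then $s$ large,
\begin{equation}
|\widehat y_j|\leq2y_0\,e^{-\kappa_Ks}\qquad\text{for all } j\geq xs .
\end{equation}
\end{prop}
\begin{proof}
Choose $\eta\in(0,1)$ with $x-2\eta>1/\log_2q$, and let $L=\lceil K/(x-2\eta)\rceil$. Then $2^Lq^{-K}$ tends to $0$ exponentially in $K$. So Lemma \ref{lem:gowers} applies for large $K$, and $L\geq2$. For $s\geq K/\eta$, partition the coordinates into sets $J_0,J_1,\dots,J_L$ with
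\begin{equation}
|J_0|=\lfloor\eta s/K\rfloor,\qquad |J_l|\leq\lceil s/L\rceil\quad(1\leq l\leq L).
\end{equation}
Note that $K(|J_0|+|J_l|)\leq xs$ for $l\geq1$. Given a shape $a$ with $|a|=m+j$ and all $a_i\geq K$, put
\begin{equation}
a^0=a,\qquad a^l=a-K\one_{J_l}\quad(1\leq l\leq L),\qquad \tilde a^l=a^l-K\one_{J_0}\quad(0\leq l\leq L).
\end{equation}
All these shapes have size at least $m$.

\textit{Differencing.} Let $F_l(\xi)=\prod_{i\in J_l}\varphi(\pi_i\xi)$. For $l\geq1$, this function is invariant under translation by $V_{a^l}$. If $F_*$ is $\pm1$-valued and invariant under a subspace $V'\subset V_a$, the Cauchy--Schwarz inequality gives, for any real function $\Psi$,
\begin{equation}
\big|\EE_{\xi\in V_a}F_*(\xi)\Psi(\xi)\big|^2\leq\EE_{\xi\in V_a}\big(\EE_{\xi'\in V'}\Psi(\xi+\xi')\big)^2=\EE_{\xi\in V_a,\,\xi'\in V'}\Psi(\xi)\Psi(\xi+\xi').
\end{equation}
A product of translates of $F_l$ has the same invariance as $F_l$. We may therefore remove $F_1,\dots,F_L$ one at a time, using Jensen's inequality at each step. Let $\pi=(\pi_i)_{i\in J_0}$, let $W_l=\pi(V_{a^l})\subset G^{J_0}$, and let $\phi=\varphi^{\otimes J_0}$. The result is
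\begin{equation}\label{eq:box}
\Big|\frac{S(a)}{X(a)}\Big|^{2^L}\leq\EE_{g_0\in W_0,\dots,g_L\in W_L}\prod_{\omega\in\{0,1\}^L}\phi(g_0+\omega\cdot g).
\end{equation}

\textit{Enlarging the subspaces.} For fixed $g_2,\dots,g_L$, the average over $g_0$ and $g_1$ in \eqref{eq:box} is an average of squares over $g_0\in W_0$, because $W_1\subset W_0$. Hence $W_0,W_2,\dots,W_L$ can be replaced by $G^{J_0}$ at the cost of multiplying by their indices. Exchanging the roles of $g_1$ and $g_2$, the same is then true of $W_1$. The resulting average factorizes over $J_0$, and Lemma \ref{lem:gowers} bounds it by $\exp(-|J_0|/(4q^2))$.

The kernel of $\pi$ on $V_{a^l}$ is $V_{\tilde a^l}$. So the index of $W_l$ is
\begin{equation}
q^{K|J_0|}\frac{X(\tilde a^l)}{X(a^l)}=\frac{N(\tilde a^l)}{N(a^l)}\leq\frac{N(\tilde a^l)}{N(a)} .
\end{equation}
Put $\kappa_K=\eta/(8q^2K2^L)$, which satisfies $\kappa_Kq^K\to\infty$. Since $q^{-j}X(a)=N(a)$ and $|J_0|\geq\eta s/(2K)$, we have shown that
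\begin{equation}
q^{-j}|S(a)|\leq e^{-\kappa_Ks}\,N(a)^{1-(L+1)2^{-L}}\prod_{l=0}^LN(\tilde a^l)^{2^{-L}} .
\end{equation}

\textit{Averaging.} By the weighted inequality of arithmetic and geometric means, the product of the factors involving $N$ is at most a convex combination of $N(a)$ and the $N(\tilde a^l)$. The average over $a$ of each of these tends to some $y_{j'}$ with $j'\geq0$, and $y_{j'}\leq y_0$. Thus $|\widehat y_j|\leq y_0e^{-\kappa_Ks}+q^{-j}$. Finally, $q^{-j}\leq q^{-xs}\leq y_0e^{-\kappa_Ks}$.
\end{proof}

\subsection{Approximate continuation of $B$ near $-1$}

For $q=2,3,4,5,7,8$, one has
\begin{equation}\label{eq:cond}
\frac1{\log_2q}<\gamma_q+\frac1{q-1}.
\end{equation}
Indeed, the left-hand side is at most $1$, $0.64$, $0.5$, $0.44$, $0.36$, $1/3$ respectively. By \eqref{eq:gamma}, the right-hand side exceeds $1.26$, $0.8$, $0.61$, $0.5$, $0.37$, $0.334$. This inequality is the only reason for the restriction on $q$.

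\begin{prop}\label{pr:cont}
Assume \eqref{eq:cond}. There is $x_1<\gamma_q$ such that the following holds for arbitrarily small $\rho>0$ and some $\kappa=\kappa(\rho)>0$. For large $s$, there is a function $\widetilde B$, holomorphic near
\begin{equation}
\Omega=\{-re^{\sigma+i\theta}\ :\ 0\leq\sigma\leq\rho,\ |\theta|\leq\rho\},
\end{equation}
such that $|B-\widetilde B|\leq Me^{-\kappa s}$ on the side $\sigma=0$, and $|\widetilde B|\leq2Me^{x_1\sigma s}$ on $\Omega$.
\end{prop}
\begin{proof}
Choose $x$ strictly between the two sides of \eqref{eq:cond}, and then $x_1$ with $x-\frac1{q-1}<x_1<\gamma_q$. Let $K$ be large and $\rho=q^{-K/2}$. In this proof the implied constants depend only on $q$.

The series \eqref{eq:Yhat} equals $E(z)^sB(z)$, where
\begin{equation}
E(z)=f_K(z/q)\,\frac{1-1/q}{1-z/q}=\frac{1-1/q}{1+z/q}\Big(1-\frac{2(-z/q)^{K+1}}{1-z/q}\Big).
\end{equation}
Write $z=-re^w$ and $w=\sigma+i\theta$, and consider the half-disc $\sigma\geq0$, $|w|\leq4\rho$. For $s\geq q^K$, a Taylor expansion shows that on this half-disc
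\begin{equation}\label{eq:logE}
\log|E(z)|=\frac\sigma{q-1}+O(q^{-K}).
\end{equation}
Define
\begin{equation}
\widetilde B(z)=E(z)^{-s}\sum_{-t<j<xs}\widehat y_jz^j .
\end{equation}
On the diameter $\sigma=0$, Proposition \ref{pr:cancel}, \eqref{eq:M} and \eqref{eq:logE} give
\begin{equation}
|B-\widetilde B|\leq\frac{10M}{1-r}\exp\big(-s(\kappa_K-O(q^{-K}))\big).
\end{equation}
Since $\kappa_Kq^K\to\infty$, this is at most $Me^{-\kappa s}$ with $\kappa=\kappa_K/2$, for $K$ and then $s$ large. In particular $|\widetilde B|\leq2M$ on the diameter.

By \eqref{eq:yhat-triv}, the sum defining $\widetilde B$ has modulus at most $e^{x\sigma s}Y(r)\leq Me^{x\sigma s}$ for $\sigma\geq0$. Hence the subharmonic function
\begin{equation}
U(w)=\frac1s\log\frac{|\widetilde B(-re^w)|}{2M}-\Big(x-\frac1{q-1}\Big)\sigma
\end{equation}
is at most $0$ on the diameter and at most $O(q^{-K})$ on the half-disc. The harmonic measure of the semicircle is
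\begin{equation}
\frac2\pi\arctan\frac{8\rho\sigma}{16\rho^2-|w|^2},
\end{equation}
which is at most $\sigma/\rho$ for $|w|\leq2\rho$. Therefore $U(w)\leq O(q^{-K/2})\,\sigma$ on $\Omega$. For large $K$, this gives the second estimate.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{th:main}
Let $q\in\{2,3,4,5,7,8\}$. There are $\delta_q>0$ and $s_0$ with the following property. If $s\geq s_0$ and digital $(t,m,s)$-nets over $\FF_q$ exist for infinitely many $m$, then
\begin{equation}
t\geq(c_q+\delta_q)\,s .
\end{equation}
In particular, $d_q(s)\geq(c_q+\delta_q)s$ for $s\geq s_0$, and $\liminf(d_q(s)-\ell_q(s))/s>0$.
\end{thm}
\begin{proof}
The parameters are chosen in the following order, and all depend only on $q$.
\begin{itemize}
\item[(1)] Take $x_1$ from Proposition \ref{pr:cont}, and $x_2$ with $x_1<x_2<\gamma_q$.
\item[(2)] Take $\rho<1/10$ and $\kappa$ from that proposition, with $\rho$ so small that $\re zh_0'(z)<-x_2$ on the compact set $\Omega/r$, which does not depend on $s$.
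\item[(3)] Let $I=\{|\theta-\pi|<\rho\}$, let $\chi$ be given by Lemma \ref{lem:def}, and let $A=\max_\theta\re\chi(e^{i\theta})-\chi(1)$.
\item[(4)] Take $\tau>0$ so small that Proposition \ref{pr:test} applies, that $\re z(h_0+\tau\chi)'(z)<-x_2$ on $\Omega/r$, and that
\begin{equation}\label{eq:tau}
\tau A<\min\big(\kappa,\ (x_2-x_1)\rho\big).
\end{equation}
\item[(5)] Put $\delta_q=\tau\chi'(1)/2>0$. Take $\psi$ from Proposition \ref{pr:test}, with $\eta$ so small that $h'(1)>c_q+\delta_q$ and $\re zh'(z)<-x_2$ on $\Omega/r$.
\end{itemize}
By Proposition \ref{pr:test}(ii), $H\leq\tau A$ on the unit circle and $H<0$ at the endpoints of the arc. By (5),
\begin{equation}\label{eq:out}
H(e^{\sigma+i\theta})\leq H(e^{i\theta})-x_2\sigma\qquad(0\leq\sigma\leq\rho,\ |\theta-\pi|\leq\rho).
\end{equation}

Suppose that $t\leq(c_q+\delta_q)s$ with $s$ large, and form a profile from the given digital nets. Proposition \ref{pr:arc} applies. In the integral \eqref{eq:arc}, write $B=(B-\widetilde B)+\widetilde B$.

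By \eqref{eq:Fbound}, the first part contributes $O(sMe^{(\tau A-\kappa)s})$. This is $o(M)$ by \eqref{eq:tau}.

For the second part, $F\widetilde B$ is holomorphic near $\Omega$, so the arc can be replaced by the other three sides of $\Omega$. At the point $re^{\sigma+i\theta}$, the estimates \eqref{eq:Fbound} and \eqref{eq:out} and Proposition \ref{pr:cont} give
\begin{equation}
|F\widetilde B|=O\Big(sM\exp\big(s\,[\,H(e^{i\theta})-(x_2-x_1)\sigma\,]\big)\Big).
\end{equation}
The bracket is negative on the two radial sides, since $H<0$ at the endpoints of the arc. It is negative on the side $\sigma=\rho$ by \eqref{eq:tau}. So this part is also $o(M)$.

Thus \eqref{eq:arc} reads $M=o(M)$, uniformly in $t$ and in the profile. This is impossible for large $s$. The last assertion of the theorem follows from Theorem \ref{th:lp}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{th:lp} solves the linear program for all large $m$ with $t=(c_q+o(1))s$. Theorem \ref{th:main} shows that, for $q\leq8$ and large $s$, no digital nets have these parameters once $m$ is large.
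\end{rem}

\section{Outlook}\label{sec:out}

The restriction $q\leq8$ comes from a comparison of two exponentials. Truncating the sign $(-1)^v$ after $K$ digits costs about $q^{-K}$ per coordinate, while differencing gains about $2^{-K/x}$, and $x$ must stay below $\gamma_q+1/(q-1)$. A version of Proposition \ref{pr:cancel} valid for every $x>0$ would extend Theorem \ref{th:main} to all finite fields, with no other change in the proof. For sequences that are not digital there is no dual space, and another source of cancellation would be needed.

The main question remains the rate of growth of $d_q(s)$ itself. For $q=4$, the lower limit of $d_q(s)/s$ is now known to be greater than $c_4=0.558\ldots$ and at most $1$. For large square $q$, the lower bound is about $2/q$ and the upper bound about $1/\sqrt q$. It would be interesting to know whether the Drinfeld--Vl\u{a}du\c{t} inequality, which limits the constructions from curves, holds for all digital sequences.

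\end{document}
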